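\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact leading and subleading scaling of noise correlations of
hard-core bosons in periodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-size scaling of noise correlations is derived rigorously for the
ground state of hard-core bosons on a ring of $L$ sites, in any periodic
potential with a partially filled band. We prove that the zero-momentum
occupation is $a\sqrt L+c+O(L^{-1/2})$ and that the central noise peak is
$\frac13a^2L+(1+2c)a\sqrt L+O(1)$, with the same constants $a$ and $c$.
Corresponding expansions are obtained near all Bragg peaks. The only growing
correction to the linear term is therefore proportional to $\sqrt L$. The
density and the potential change its coefficient but, contrary to what
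numerical fits had indicated, not its exponent.
\end{abstract}
\maketitle

\section{Introduction}

Experiments with ultracold atoms have realized one-dimensional gases of
impenetrable bosons with and without a lattice \cite{exp}. The average of many
time-of-flight images of such a gas gives its momentum distribution. The
fluctuations between images give the noise correlations $\Delta_{kk'}$, which
are the covariances of the momentum occupations \cite{noise}.

For hard-core bosons in a lattice, noise correlations were computed in small
systems by Rey {\it et al.} \cite{rey}. He and Rigol \cite{he} reached larger
systems and fitted the central peak $\Delta_{00}$ to a sum of two powers of the
size $L$. In the superfluid phases of the homogeneous chain and of a period-two
superlattice, they found a leading exponent close to one. Their subleading
exponent ranged from $-0.71$ to $0.8$, and they concluded that it depends on
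the density.

Analytical work has concentrated on the leading term. Luttinger-liquid theory
expresses it through Coulomb-gas integrals \cite{mathey,lovas}. For the
continuum gas, these integrals also follow from Fisher-Hartwig asymptotics,
which Fahs \cite{fahs} established uniformly in the positions of the
singularities. Devillard {\it et al.} \cite{devillard} evaluated them
numerically and found
$\langle\hat n_0^2\rangle\simeq1.33\langle\hat n_0\rangle^2$. The exact value
$4/3$ for that ratio of integrals had been obtained from the thermodynamic
Bethe ansatz by Fendley {\it et al.} \cite{fls}. Subleading terms have been
studied for the mean occupation \cite{mean} and for the one-particle density
matrix of the infinite homogeneous lattice \cite{gangardt,ivanov}. We know of no
derivation of the subleading term of the noise correlations. It cannot be read
off from the Coulomb-gas formula, since it comes from operators that are only a
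few sites apart.

In this paper we determine both terms for an arbitrary periodic potential.
Whenever a band is partially filled, we prove that
\begin{equation}\label{main}
n_0=a\sqrt L+c+O(L^{-1/2}),\qquad
\Delta_{00}=\frac{a^2}{3}L+(1+2c)\,a\sqrt L+O(1),
\end{equation}
where $a>0$ and $c$ are fixed by the one-particle density matrix of the
infinite system. The main step is an estimate of the four-point function that
remains accurate when two of its arguments merge. Neither bosonization nor
Toeplitz asymptotics is assumed.

Section~\ref{sec:approach} introduces the model and the method.
Section~\ref{sec:periodic} states and proves the general result, which is
applied to the homogeneous chain in Sec.~\ref{sec:hom} and to the period-two
superlattice in Sec.~\ref{sec:two}. We conclude in Sec.~\ref{sec:concl}.

\section{Exact approach}\label{sec:approach}
\subsection{Hamiltonian and observables}

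We consider the ground state of $N=\rho L$ hard-core bosons on a ring, with
\begin{equation}
\hat H=-t\sum_z(\hat b_z^\dagger\hat b_{z+1}+\textrm{H.c.})
+\sum_zV_z\hat b_z^\dagger\hat b_z,\qquad t>0,\quad V_{z+q}=V_z .
\end{equation}
The density $\rho\in(0,1)$ is a fixed rational number with
$q\rho\notin\mathbb Z$, and $L$ grows through multiples of $q$ for which $N$ is
an integer. The one- and two-particle density matrices are
\begin{equation}
G(x,y)=\langle\hat b_x^\dagger\hat b_y\rangle,\qquad
W=\langle\hat b_{x_1}^\dagger\hat b_{x_2}^\dagger\hat b_{y_1}\hat b_{y_2}\rangle .
\end{equation}
Both are nonnegative by the Perron-Frobenius theorem. We write $G_\infty$ for
the limit of $G$ as $L\to\infty$, and
\[
W^c=W-G(x_1,y_1)G(x_2,y_2)-G(x_1,y_2)G(x_2,y_1).
\]

Let $\hat n_k=L^{-1}\sum_{x,y}e^{ik(x-y)}\hat b^\dagger_x\hat b_y$,
$n_k=\langle\hat n_k\rangle$, and
$\Delta_{kk'}=\langle\hat n_k\hat n_{k'}\rangle-n_kn_{k'}$, with $k,k'$ in one
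Brillouin zone. As in Refs.~\cite{rey,he}, products are normal ordered with the
bosonic commutation relations before the hard-core constraint is imposed. This
gives
\begin{equation}\label{split}
\Delta_{kk'}=\delta_{kk'}n_k+|n_{kk'}|^2+
\frac1{L^2}\sum_{x_1,x_2,y_1,y_2}e^{ik(x_1-y_1)+ik'(x_2-y_2)}W^c,
\end{equation}
where $n_{kk'}=L^{-1}\sum_{x,y}e^{ikx-ik'y}G(x,y)$.

We put $\sigma(s)=(L/\pi)\sin(\pi s/L)$, so that $d(x,y)=|\sigma(x-y)|$ is the
chord distance. The Coulomb-gas form of $W$ is
\begin{equation}
W_0=\left[\frac{d(x_1,x_2)\,d(y_1,y_2)}{\prod_{i,j=1}^2d(x_i,y_j)}\right]^{1/2}.
\end{equation}
Constants in estimates may depend on $t$, $V$, and $\rho$, but never on $L$ or
on positions. A quantity is {\it negligible} if it is $O(L^{-n})$ for every
$n$. A matrix is {\it short ranged} if its entries are
$O([1+d(z,z')]^{-n})$ for every $n$.

\subsection{Determinant representation}

The Jordan-Wigner transformation maps the bosons onto free fermions whose
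orbitals obey $u(z+L)=(-1)^{N-1}u(z)$ \cite{lsm}. Let $h$ be their one-particle
Hamiltonian minus the Fermi energy of the infinite system. The matrix
$S={\rm sgn}\,h$ is real and symmetric, and $(1-S)/2$ projects onto the Fermi
sea.

A {\it string} is an arc $I$ with a creation operator at one end $x$ and an
annihilation operator at the other end $y$. Either orientation is allowed. Its
{\it rows} are the sites of $I\setminus\{y\}$ and its {\it columns} are those of
$I\setminus\{x\}$, both ordered along the arc. Let $A$ be the corresponding
block of $S$. For $x=y$ we take the single row and column $x$, with
$A=S(x,x)-1$. Wick's theorem gives, for one string and for two disjoint strings,
\begin{equation}\label{dets}
G(x,y)=\tfrac12\det(-A),\qquad
W=\tfrac14\det\left[-\begin{pmatrix}A_1&S_{12}\\S_{21}&A_2\end{pmatrix}\right].
\end{equation}
Here $S_{ij}$ has the rows of string $i$ and the columns of string $j$.

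For sites $z_1<z_2<z_3<z_4$, mark creation by $+$ and annihilation by $-$. Then
\begin{equation}\label{ptolemy}
W_{++--}=W_{+-+-}-W_{+--+}.
\end{equation}
To see this, expand $\langle\prod_j(\hat b_{z_j}+\hat b^\dagger_{z_j})\rangle$,
which gives $2(W_{++--}+W_{+-+-}+W_{+--+})$. In terms of fermions, the same
operator is the product of
$(\hat f_z^\dagger-\hat f_z)(\hat f^\dagger_{z+1}+\hat f_{z+1})$ over
$z\in[z_1,z_2)\cup[z_3,z_4)$. Its expectation value is the determinant in
Eq.~\eqref{dets}, that is, $4W_{+-+-}$. The function $W_0$ also satisfies
Eq.~\eqref{ptolemy}, by Ptolemy's theorem.

\subsection{Separation of the Fermi points}

We use standard Floquet theory \cite{teschl}. Since $q\rho\notin\mathbb Z$, the
Fermi energy lies inside a band, and the transfer matrices at that energy are
bounded. The Fermi momenta $\pm k_F=\pm\pi\rho$ are distinct modulo $2\pi/q$.
Near them there are Bloch waves $\psi_k=\overline{\psi_{-k}}$ of unit mean
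square that are smooth in $k$, and the energy has positive slope at $k_F$. The
allowed momenta are $\pm k_F+p$ with $p\in(2\pi/L)(\mathbb Z+\frac12)$, so $h$
is invertible.

Choose a smooth even cutoff $0\le\chi\le1$ of small fixed support, equal to one
near zero, with $(1-\chi^2)^{1/2}$ smooth. For $\nu=\pm$, define maps from
antiperiodic functions on the continuous ring to lattice vectors by
\begin{equation}
J_\nu e^{ips}=\chi(p)\,\psi_{\nu k_F+p}.
\end{equation}
Thus $(J_\nu\phi)(z)=\int_{\mathbb R}j_\nu(z,s)\phi(s)\,ds$, where
$j_{-\nu}=\overline{j_\nu}$ and its derivatives in $s$ decay faster than any
power of $|z-s|$. Let $\Sigma$ be the Fourier multiplier ${\rm sgn}\,p$, whose
kernel is the principal value of $i/[\pi\sigma(s-s')]$. With
$M=(1-\sum_\nu J_\nu J_\nu^\dagger)^{1/2}$, we have exactly
\begin{equation}\label{S}
SJ_\nu=\nu J_\nu\Sigma,\qquad J_\nu^\dagger J_{\nu'}=\delta_{\nu\nu'}\chi^2,
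\qquad S=\sum_\nu\nu J_\nu\Sigma J_\nu^\dagger+SM^2 .
\end{equation}
The matrices $M$ and $SM=MS$ have smooth Bloch symbols, because $M$ annihilates
the states near the Fermi points. They are therefore short ranged.

Let $X$ denote multiplication by $X(s)=(L/2\pi)e^{2\pi is/L}$, on the lattice or
in the continuum. Note that $|X(s)-X(s')|=d(s,s')$. Define
\begin{equation}
\tilde X=\sum_\nu J_\nu XJ_\nu^\dagger+\tfrac12(MXM+SMXMS).
\end{equation}
Commuting $X$ to the left in each term shows that $Q=\tilde X-X$ is short
ranged. The term in parentheses commutes with $S$. With
$e_\pm=e^{\pm i\pi s/L}$ and $Z^\pm_\nu(v)=\langle J_\nu e_\pm,v\rangle$, we
therefore get
\begin{equation}\label{rank2}
[S,\tilde X]v=\frac1\pi\sum_\nu\nu\,Z^-_\nu(v)\,J_\nu e_+ .
\end{equation}
Commutators of finite rank are the basic tool in the theory of integrable
kernels \cite{iiks}. The correction $Q$ makes one available here.

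In the continuum we use the Plemelj formulas. Let $\Phi$ be antiperiodic,
analytic off $I+L\mathbb Z$, and decaying at $\pm i\infty$, with at most inverse
square-root singularities. Its boundary values $\Phi_\pm$ from above and below
contain only positive and only negative frequencies, respectively. Hence
\begin{equation}\label{plemelj}
\Sigma(\Phi_+-\Phi_-)=\Phi_++\Phi_-,\qquad
\int_I\frac{\Phi_+-\Phi_-}{\sigma(s-\zeta)}\,ds=2\pi i\,\Phi(\zeta).
\end{equation}
We build such functions from the principal root
$w(\zeta)=[\sigma(\zeta-x)/\sigma(\zeta-y)]^{1/2}$, which is periodic and changes
sign across $I$.

\subsection{A single string}

Fix a string with chord $d=d(x,y)$, interior $I^\circ$, and complement $I^c$.
Put $\delta_x(z)=1+d(z,x)$, define $\delta_y$ likewise, and let
$\delta=\min(\delta_x,\delta_y)$. For a lattice vector $v$, write
$|v|_z=|v(z)|+|Sv(z)|$ and define its {\it defect} by
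\[
\varepsilon_v(z)=|v(z)|\,1_{z\text{ is not a column}}
+|Sv(z)|\,1_{z\text{ is a row}} .
\]

\begin{lemma}\label{apriori}
There are constants $d_0$ and $C$ such that, for $d\ge d_0$ and every $v$,
\begin{equation}\label{bound}
|v|_z\le C\sum_{z'}\delta(z')
\min\left\{1,\frac{\delta_x(z)^2}{\delta_x(z')}\right\}\varepsilon_v(z').
\end{equation}
In particular, $A^{-1}$ exists and is bounded by a power of $L$.
\end{lemma}

\begin{proof}
(i) {\it Orthogonal decomposition.} The norm
$\|v\|_*=\langle v,|h|^{-1}v\rangle^{1/2}$ is invariant under $S$, and
$\|v\|_2\le C\|v\|_*$. Let $\mathcal N$ consist of the vectors with $u=0$ on
$I^c$ and $Su=0$ on $I^\circ$. In the $*$ inner product, $\mathcal N$ is the
orthogonal complement of $h\,\ell^2(I^\circ)\oplus|h|\,\ell^2(I^c)$. These two
summands are orthogonal because $h$ does not connect $I^\circ$ to $I^c$. Hence
$\dim\mathcal N=2$.

A vector $f$ supported in $I^\circ$ or in $I^c$ vanishes on two consecutive
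sites at each end. Since the transfer matrices are bounded, variation of
constants gives $|f(z)|\le C\delta(z)\|hf\|_2$. Projecting $v$ onto the two
summands therefore yields
\begin{equation}\label{dist}
{\rm dist}_*(v,\mathcal N)\le C\sum_{I^c}\delta|v|+C\sum_{I^\circ}\delta|Sv| .
\end{equation}

(ii) {\it A basis of $\mathcal N$.} Let $\phi(s)=1_I[d(s,x)d(s,y)]^{-1/2}$,
extended antiperiodically. Equation~\eqref{plemelj} with
$\Phi(s)\propto w(s)/\sigma(s-x)$ shows that
$|\Sigma\phi|=1_{I^c}[d(s,x)d(s,y)]^{-1/2}$. It follows that
$|J_\nu\phi|_z\le C(\delta_x\delta_y)^{-1/2}$. Moreover, $J_\nu\phi$ on $I^c$ and
$SJ_\nu\phi$ on $I^\circ$ are $O(d^{-1/2}\delta^{-n})$ for every $n$. By
Eq.~\eqref{dist}, the projection $u_\nu$ of $J_\nu\phi$ onto $\mathcal N$
satisfies $\|u_\nu-J_\nu\phi\|_*\le Cd^{-1/2}$. Consequently,
\begin{equation}\label{basis}
|u_\nu|_z\le\frac C{\sqrt d},\qquad \|u_\nu\|_2^2\le\frac{C\ln d}{d},\qquad
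|Z^\pm_{\nu'}(u_\nu)|=\pi\delta_{\nu\nu'}+O(d^{-1/2}).
\end{equation}
The last relation uses $|\int_I\overline{e_\pm}\phi\,ds|=\pi$ and
$|Z_\nu^\pm(v)|\le C\|v\|_*$. This bound holds because $J_\nu e_\pm$ is an
eigenvector of $h$ with norm $\sqrt L$ and eigenvalue $O(1/L)$.

(iii) {\it Values at $x$.} For $u,u'\in\mathcal N$, the quantity
$\omega_z=\overline{Su(z)}\,u'(z)-\overline{u(z)}\,Su'(z)$ vanishes except at $x$
and $y$, and it sums to zero. Thus
\[
\langle u,[S,X]u'\rangle=[X(x)-X(y)]\,\omega_x .
\]
By Eqs.~\eqref{rank2} and \eqref{basis}, the left side in the basis $u_\pm$ is a
diagonal matrix with entries of modulus $\pi$, up to $O(d^{-1/2})$. Let $\beta$
be the $2\times2$ matrix with columns $(u_\nu(x),Su_\nu(x))$. Taking
determinants gives $d^2|\det\beta|^2=\pi^2+O(d^{-1/2})$. Hence
$\|\beta^{-1}\|\le C\sqrt d$ for $d\ge d_0$.

Now let $E=\sum\delta\,\varepsilon_v$. By Eq.~\eqref{dist},
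$v=v_1+\sum_\nu c_\nu u_\nu$ with $\|v_1\|_*\le CE$. Since
$|v|_x=\varepsilon_v(x)\le E$, we get $|c_\nu|\le C\sqrt d\,E$, and so
\begin{equation}\label{crude}
|v|_z\le CE,\qquad |Z^-_\nu(v)|\le C\sqrt d\,E .
\end{equation}
In particular, the $L$ values that enter the defect determine $v$ and can be
prescribed freely.

(iv) {\it Decay.} By linearity, it suffices to treat a vector $v$ with a single
unit defect, at a site $z'$. Choose $u\in\mathcal N$ with
$Z_\nu^-(u)=Z^-_\nu(v)$ for both $\nu$. Equations~\eqref{basis} and
\eqref{crude} give $|u|_z+|v|_z\le C\delta(z')$. Set
\[
v'=[X-X(z')]v-[X-X(x)]u+Q(v-u).
\]
By Eq.~\eqref{rank2}, $Sv'$ is the same expression with $Sv,Su$ in place of
$v,u$. In both expressions, the first two terms contribute nothing to the
defect. Since $Q$ is short ranged,
\[
\varepsilon_{v'}(z)\le C_n\delta(z')\delta(z)^{-n}+C_n[1+d(z,z')]^{-n}.
\]
Equation~\eqref{crude} now gives $|v'|_z\le C\delta(z')$, and therefore
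$[1+d(z,z')]\,|v|_z\le C\delta(z')\delta_x(z)$. As
$\delta_x(z')\le\delta_x(z)[1+d(z,z')]$, this and Eq.~\eqref{crude} prove
Eq.~\eqref{bound}.
\end{proof}

We next compute the response of a string to distant sources. Let
$F_\zeta(s)=1/\sigma(s-\zeta)$ for nonreal $\zeta$, and let
$F^\nu_\zeta=J_\nu F_\zeta$. These lattice vectors stay bounded as $\zeta$
approaches the real axis, since $j_\nu$ is smooth. A dot will denote the
bilinear sum over sites.

\begin{lemma}\label{response}
Let $d\ge d_0$ and $D\ge L^{1/8}$. Let $\mathcal C$ be a circle centered on the
real axis, of radius at most $\min(2D,2L/5)$, at distance at least $D/2$ from
$I+L\mathbb Z$. Uniformly for $\zeta,\zeta'\in\mathcal C$,
\begin{equation}
\mathcal T^{\nu'\nu}(\zeta',\zeta)\equiv
\frac{\nu}{2\pi^2}F^{-\nu'}_{\zeta'}\cdot A^{-1}F^\nu_\zeta
=\delta_{\nu\nu'}T(\zeta',\zeta)+O(D^{-2}),\qquad
T(\zeta',\zeta)=\frac{1-w(\zeta')/w(\zeta)}{2\pi i\,\sigma(\zeta-\zeta')} ,
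\end{equation}
and $T=O(1/D)$.
\end{lemma}

\begin{proof}
The bound on $T$ follows from $|w'/w|\le C/D$ on $\mathcal C$. Apply
Eq.~\eqref{plemelj} to $\Phi(s)=\frac12[1-w(s)/w(\zeta)]F_\zeta(s)$. This gives
$F_\zeta=\Sigma g+g^c$, where $g=\Phi_+-\Phi_-$ is supported on $I$ and $g^c$ on
$I^c$. On their supports, both have modulus $|w(s)F_\zeta(s)/w(\zeta)|$. It also
gives $\int_IgF_{\zeta'}\,ds=2\pi^2T(\zeta',\zeta)$.

On the lattice, $F^\nu_\zeta=S\tilde g+\tilde g^c$ with
$\tilde g=\nu J_\nu g$ and $\tilde g^c=J_\nu g^c$. The same construction with
$1/w$ in place of $w$ gives $F^{-\nu'}_{\zeta'}=S\tilde f+\tilde f^c$. Writing
$A^{-1}F_\zeta^\nu=\tilde g+v$, we obtain
\begin{equation}\label{recip}
F^{-\nu'}_{\zeta'}\cdot A^{-1}F^\nu_\zeta
=\nu\delta_{\nu\nu'}\int_Ig\,\chi^2F_{\zeta'}\,ds
+\tilde f\cdot Sv+\tilde f^c\cdot v .
\end{equation}
The convolution kernel of $\chi^2$ has unit integral and vanishing higher
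moments. By Taylor's theorem, $\chi^2F_{\zeta'}-F_{\zeta'}$ is negligible on
$I$. The integral thus gives the main term.

Let $\Omega=(\delta_x/\delta_y)^{1/2}$. At sites with $\delta\le D/8$,
\[
|\tilde g|+|\tilde g^c|\le\frac{C\,\Omega}{D|w(\zeta)|},\qquad
|\tilde f|+|\tilde f^c|\le\frac{C|w(\zeta')|}{D\,\Omega}.
\]
Call the {\it tail} of each of these four vectors its restriction to sites
outside the interior of the support of the underlying continuum function. The
tails obey the same bounds with an extra factor $C_n\delta^{-n}$, and they are
negligible where $\delta>D/8$. All four vectors are bounded by a power of $L$.

The defect of $v$ consists of the tails of $\tilde g$ and $\tilde g^c$. Each
summand in the last two terms of Eq.~\eqref{recip} contains either this defect
or a tail of $\tilde f$ or $\tilde f^c$. Since $|w(\zeta')/w(\zeta)|\le C$,
summands of the first kind add up to $O(D^{-2})$. By Lemma~\ref{apriori}, those
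of the second kind add up to at most
\[
\frac{C_n}{D^2}\sum_{z,z'}[\delta(z)\delta(z')]^{-n}\,
\frac{\Omega(z')}{\Omega(z)}
\min\left\{1,\frac{\delta_x(z)^2}{\delta_x(z')}\right\}.
\]
Up to fixed powers of $\delta$, $\Omega$ equals $d^{-1/2}$ at sites closer to
$x$ and $d^{1/2}$ at sites closer to $y$. The ratio is large only if $z$ is
closer to $x$ and $z'$ is closer to $y$. It is then of order $d$, and the
minimum supplies a factor $1/d$. The double sum is therefore bounded.
\end{proof}

We will insert Lemma~\ref{response} into Fredholm determinants on $\mathcal C$.
If a kernel of size $O(1/D)$ is changed by $O(D^{-2})$, the determinant changes
by $O(1/D)$. This follows by applying Hadamard's inequality to each term of the
Fredholm series. Negligible remainders in the lattice matrices do not affect
this estimate. Written as a product of two negligible matrices, such a remainder
adds $O(L)$ rows and columns to the Fredholm determinant, and their entries are
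negligible by Lemma~\ref{apriori}.

\section{General periodic potentials}\label{sec:periodic}

The universal numbers in our result are integrals over a ring of unit length:
\begin{equation}
\lambda_m=\int_0^1\frac{e^{2\pi ims}\,ds}{\sqrt{d(s,0)}}
=\frac{\Gamma(|m|+\frac14)}{\Gamma(|m|+\frac34)},\qquad
\kappa_{mm'}=\int_{[0,1]^4}e^{2\pi i[m(x_1-y_1)+m'(x_2-y_2)]}W_0
-\lambda_m\lambda_{m'} .
\end{equation}

\begin{theorem}
There are $q$-periodic amplitudes $\alpha_x>0$ such that
$G_\infty(x,y)=\alpha_x\alpha_y|x-y|^{-1/2}+O(|x-y|^{-3/2})$. For
$K,K'\in(2\pi/q)\{0,\ldots,q-1\}$, define
$\tilde\alpha_K=q^{-1}\sum_{x=1}^q\alpha_xe^{iKx}$ and
\begin{equation}\label{c}
c_{KK'}=\lim_{r\to\infty}\Bigg[\frac1q\sum_{x=1}^q\sum_{|y-x|\le r}
e^{iKx-iK'y}G_\infty(x,y)-4\tilde\alpha_K\tilde\alpha^*_{K'}\sqrt r\Bigg].
\end{equation}
Let $k=K+2\pi m/L$ and $k'=K'+2\pi m'/L$, with fixed integers $m,m'$. Then
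\begin{align}
n_{kk'}&=\delta_{mm'}\left[\lambda_m\tilde\alpha_K\tilde\alpha^*_{K'}\sqrt L
+c_{KK'}\right]+O(L^{-1/2}),\label{nk}\\
\Delta_{kk'}&=\kappa_{mm'}|\tilde\alpha_K\tilde\alpha_{K'}|^2L
+\delta_{mm'}\lambda_m\left[\delta_{KK'}|\tilde\alpha_K|^2
+2\,{\rm Re}(\tilde\alpha_K^*\tilde\alpha_{K'}c_{KK'})\right]\sqrt L+O(1).
\label{Delta}
\end{align}
Moreover, $\kappa_{00}=\lambda_0^2/3$.
\end{theorem}

Equation~\eqref{main} is the case $k=k'=0$, with $a=\lambda_0\tilde\alpha_0^2$
and $c=c_{00}$. The proof occupies the rest of this section.

\subsection{Four-point correlations}

Consider two strings separated by a distance $D\ge L^{1/8}$ along the ring, with
$|I_1|\le3D$. Write $G_j=G(x_j,y_j)$. If both chords are at least $d_0$, we claim
that
\begin{equation}\label{four}
W=G_1G_2\,[R+O(1/D)],\qquad
R=\left[\frac{d(x_1,x_2)\,d(y_1,y_2)}{d(x_1,y_2)\,d(y_1,x_2)}\right]^{1/2}.
\end{equation}
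We glue the two single-string solutions along a contour, in the manner used for
isomonodromic tau functions \cite{cgl}.

Let $\mathcal C$ be the circle of radius $(|I_1|+D)/2$ about the midpoint of
$I_1$. Lemma~\ref{response} applies to both strings on this circle. For $s$
within $D/4$ of $I_1$ and $s'$ within $D/4$ of $I_2$, the residue theorem gives
$\Sigma(s,s')=(2\pi^2)^{-1}\oint F_\zeta(s)F_\zeta(s')\,d\zeta$. By
Eq.~\eqref{S}, up to negligible terms,
\[
S_{12}(z,z')=\sum_\nu\frac\nu{2\pi^2}\oint F^\nu_\zeta(z)F^{-\nu}_\zeta(z')\,d\zeta .
\]
The same formula holds for $S_{21}$ with the opposite sign. Hence
\[
\frac W{G_1G_2}=\det(1-A_1^{-1}S_{12}A_2^{-1}S_{21})
=[\det(1+T_1T_2)]^2+O(1/D).
\]

Let $\Pi$ be the Cauchy projection onto functions analytic inside $\mathcal C$,
with kernel $[2\pi i\sigma(\zeta-\zeta')]^{-1}$. Then
$T_j=\Pi-w_j\Pi w_j^{-1}$. Multiplication by $w_2^{\pm1}$ preserves the range of
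$\Pi$, and multiplication by $w_1^{\pm1}$ preserves its null space. It follows
that
\[
T_2=-w_2\Pi w_2^{-1}(1-\Pi),\qquad T_1=-(1-\Pi)w_1\Pi w_1^{-1}\Pi .
\]
On the range of $\Pi$, this gives $1+T_2T_1=e^{Y_2}e^{Y_1}e^{-Y_2}e^{-Y_1}$ with
$Y_j=\Pi(\ln w_j)\Pi$. The Pincus-Helton-Howe formula \cite{hh} states that such
a product has determinant $\exp{\rm tr}[Y_2,Y_1]$ when the commutator is trace
class. Here $[Y_2,Y_1]=[\Pi,\ln w_2][\Pi,\ln w_1]$ is a product of smooth kernels,
and residues give
\[
{\rm tr}[Y_2,Y_1]=\frac1{2\pi i}\oint\ln w_2\,d\ln w_1
=\frac12\ln\frac{w_2(x_1)}{w_2(y_1)}=\frac12\ln R .
\]
This proves Eq.~\eqref{four}.

If the chord of $I_1$ is smaller than $d_0$, including the case $x_1=y_1$, the
matrix $A_1$ has bounded size. When the chord of $I_2$ is at least $d_0$, the
contour representation and Lemma~\ref{response} show that
$S_{12}A_2^{-1}S_{21}=O(1/D)$. Thus
\begin{equation}\label{short}
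W=G_2\,[G_1+O(1/D)] .
\end{equation}
When both chords are smaller than $d_0$, $W=G_1G_2+O(1/D)$ follows directly from
$S_{12},S_{21}=O(1/D)$.

\subsection{One-particle correlations}

We first compare the ring with the infinite chain. Let $r=|x-y|\le L/2$, and let
$\mathcal C$ be the circle of radius $3L/8$ about the midpoint of the string.
Equation~\eqref{S} also holds on the infinite chain, with $\sigma(s)=s$.
Cauchy's formula then gives, up to negligible terms,
\[
(A_\infty-A)(z,z')=\sum_\nu\frac\nu{2\pi^2}\oint\!\!\oint
F_\zeta^\nu(z)\,B(\zeta-\zeta')\,F^{-\nu}_{\zeta'}(z')\,d\zeta\,d\zeta',\qquad
B(s)=\frac1{2\pi i}\left[\frac1s-\frac1{\sigma(s)}\right].
\]
For bounded $r$ this implies $G=G_\infty+O(1/L)$. For $d\ge d_0$,
Lemma~\ref{response} with $D=L/4$ yields
\begin{equation}\label{compare}
G_\infty(x,y)/G(x,y)=\varphi(r/L)+O(1/L),\qquad \varphi=[\det(1+TB)]^2 .
\end{equation}
Rescaling $\zeta$ by $L$ shows that $\varphi$ depends only on $\tau=r/L$. It is
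analytic near $[0,\frac12]$, and $\varphi(0)=1$.

Next let $\gamma(x,y)=\ln[G(x,y)\sqrt{d(x,y)}]$. Take four sites whose three
consecutive gaps $g_1,g_2,g_3$ lie in $[L^{1/8},L/10]$ and differ by at most a
factor of three. Equation~\eqref{four} applies to $W_{+-+-}$ with both pairings
of neighboring sites. Equating the two results gives
\begin{equation}\label{cross}
\gamma(z_1,z_2)+\gamma(z_3,z_4)=\gamma(z_2,z_3)+\gamma(z_1,z_4)+O(1/g_1).
\end{equation}
Suppose first that all sites equal $j$ modulo $q$. Exchanging $g_1$ and $g_2$ and
subtracting shows that $\gamma(j,j+g_1)-\gamma(j,j+g_2)=O(1/g_1)$. Summing over
dyadic scales, we get $\gamma(j,j+g)=\gamma_j^{(L)}+O(1/g)$ for multiples $g$ of
$q$ in the stated range, with $\gamma_j^{(L)}$ independent of $g$.

Now use the residues $(j,i,i,j)$ and $(j,i,j,j)$ in Eq.~\eqref{cross}. Take the
gap from $j$ to $i$ equal to $r$, the gap from $i$ to $j$ the same in both cases,
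and all gaps within $q$ of $r$. Adding the two equations gives
\[
\gamma(x,y)=\tfrac12\big(\gamma_x^{(L)}+\gamma_y^{(L)}\big)+O(1/r),\qquad
2L^{1/8}\le r\le L/40 .
\]
For $r$ of order $\sqrt L$, Eq.~\eqref{compare} allows us to replace the left
side by $\ln(\sqrt r\,G_\infty)$, which does not depend on $L$. Thus
$\gamma_x^{(L)}$ changes by $O(L^{-1/2})$ when $L$ changes by at most a factor of
two. It converges at that rate to a finite limit, which we call $2\ln\alpha_x$.
This proves the assertion about $G_\infty$.

Letting $L\to\infty$ in Eq.~\eqref{compare} now gives
$\varphi(\tau)=[\sin(\pi\tau)/\pi\tau]^{1/2}$ for $\tau<1/40$, and by analyticity
for all $\tau\le\frac12$. For $1\le r\le L/2$ we have therefore shown
\begin{equation}\label{two}
G(x,y)=\frac{G_\infty(x,y)}{\varphi(r/L)}+O(L^{-1}r^{-1/2})
=\frac{\alpha_x\alpha_y}{\sqrt{d(x,y)}}\,[1+O(1/r)] .
\end{equation}

Invariance under translations by $q$ makes $n_{kk'}$ vanish for $m\ne m'$ and
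large $L$. For $m=m'$, insert the first form of Eq.~\eqref{two}, at a cost
$O(L^{-1/2})$. Write the slowly varying factor $e^{2\pi im(x-y)/L}/\varphi$ as
$1+\vartheta$, where $\vartheta=O(r/L)$. The part with $1$ is the sum in
Eq.~\eqref{c} at $r=L/2$, and that limit is approached with error $O(r^{-1/2})$.
In the part with $\vartheta$, replace $G_\infty$ by $\alpha_x\alpha_yr^{-1/2}$ and
the sum over unit cells by an integral. Both steps cost $O(L^{-1/2})$, the second
because $\vartheta r^{-1/2}$ has total variation of that order. Adding the two
parts gives Eq.~\eqref{nk}.

\subsection{Noise correlations}

Let $U=W_0-[d(x_1,y_1)d(x_2,y_2)]^{-1/2}-[d(x_1,y_2)d(x_2,y_1)]^{-1/2}$ for
distinct points, and $U=0$ otherwise. With
$\boldsymbol\alpha=\alpha_{x_1}\alpha_{x_2}\alpha_{y_1}\alpha_{y_2}$, we show that
\begin{equation}\label{l1}
\sum_{x_1,x_2,y_1,y_2}|W^c-\boldsymbol\alpha\,U|=O(L^2).
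\end{equation}

Label the four gaps around the ring by $g_1,\ldots,g_4$, with $g_1$ the smallest,
and let $d_1,\ldots,d_4$ be their chords. Put $D=\min(g_2,g_4)$ and, for distinct
points,
\[
\eta=\frac{d_1d_3}{d_2d_4},\qquad \epsilon=\frac1{D\sqrt{d_1d_3}} .
\]
The triangle inequality gives $\eta\le Cg_1/D\le C$. By Ptolemy's theorem, the
product of the two diagonal chords is $d_2d_4(1+\eta)$. Hence $U$ equals
$(d_2d_4)^{-1/2}$ times a smooth function of $\sqrt\eta$, and
\begin{equation}\label{U}
|U|\le C(d_2d_4)^{-1/2},\qquad|\nabla U|\le C\epsilon .
\end{equation}
Summed over all configurations of distinct sites,
\begin{equation}\label{eps}
\sum\epsilon\le CL\sum_{D\le L}\frac1D\sum_{g_1\le D}g_1^{-1/2}
\sum_{g_3}d_3^{-1/2}=O(L^2).
\end{equation}
There are three regimes.

(i) Let $D\ge L^{1/8}$ and $g_1\ge1$. Place strings on the gaps $g_1$ and $g_3$.
Depending on their orientations, $R=(1+\eta)^{\pm1/2}$, so $R-1=O(g_1/D)$.
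Equations~\eqref{four}, \eqref{short}, and \eqref{two} give
\begin{equation}\label{conn}
W=G_1G_2+\boldsymbol\alpha\,(d_1d_3)^{-1/2}(R-1)+O(\epsilon).
\end{equation}
Here the relative error $O(1/g_1)$ of Eq.~\eqref{two} is multiplied by $R-1$. If
$g_1$ joins a creation and an annihilation operator, $G_1G_2$ cancels exactly in
$W^c$. If it joins operators of the same kind, Eq.~\eqref{ptolemy} expresses $W$
as a difference of two instances of Eq.~\eqref{conn}, and $G_1G_2$ cancels again.
The remaining products in $W^c$ involve only separations of at least $D$. By
Eq.~\eqref{two}, they equal their asymptotic forms up to $O(\epsilon)$. Thus
$W^c-\boldsymbol\alpha U=O(\epsilon)$, and Eq.~\eqref{eps} applies.

(ii) Let $D\ge L^{1/8}$ and $g_1=0$. Either $W=0$ by the hard-core constraint, or
the estimates for a short string apply. In both cases
$|W^c|\le C(1+d_3)^{-1/2}/D+C(d_2d_4)^{-1/2}$, which sums to $O(L^2)$.

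(iii) Let $D<L^{1/8}$. Three points then lie within a distance $2L^{1/8}$, and
there are $O(L^{5/4})$ such triples. Since $W\ge0$, the Cauchy-Schwarz inequality
bounds its sum over the fourth point by
$\|\sum_z\hat b_z\Psi\|=(Ln_0)^{1/2}=O(L^{3/4})$, where $\Psi$ is the ground
state. The corresponding sums of $|U|$ and of the products $GG$ are $O(\sqrt L)$.
This completes the proof of Eq.~\eqref{l1}.

We may therefore replace $W^c$ by $\boldsymbol\alpha U$ in Eq.~\eqref{split}, at a
cost $O(1)$. To pass to an integral, divide the sum into cubes of side $q$. On
cubes where $g_1$ exceeds a large constant, the variation of $U$ contributes
$O(L^2)$ by Eqs.~\eqref{U} and \eqref{eps}. On the other cubes, the sum and the
integral of $|U|$ are both $O(L^2)$. The slow phases vary by $O(1/L)$ on a cube,
while $\sum|U|=O(L^3)$. The last term of Eq.~\eqref{split} is thus
\[
|\tilde\alpha_K\tilde\alpha_{K'}|^2(\kappa_{mm'}-\delta_{mm'}\lambda_m^2)L+O(1).
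\]
Together with Eq.~\eqref{nk}, this proves Eq.~\eqref{Delta}.

\subsection{The coefficient of the central peak}

The identity $\kappa_{00}=\lambda_0^2/3$ is the relation $Z_4=Z_2^2/3$ of
Ref.~\cite{fls}. We give a direct proof, suggested by the fact that the vacuum is
an eigenvector of the nonlocal charges of Ref.~\cite{blz}. For $|\xi|<1$, let
$E(s)=(1-\xi e^{2\pi is})^{1/2}$ and consider, on the unit ring,
\[
\int_{[0,1]^4}\frac{E(x_2-x_1)E(y_2-y_1)}{E(x_2-y_1)E(y_2-x_1)}\,
[d(x_1,y_1)d(x_2,y_2)]^{-1/2}.
\]
This is analytic in $\xi$. Translating $x_2$ and $y_2$ together shows that it does
not depend on $\arg\xi$, so it equals its value $\lambda_0^2$ at $\xi=0$.

Let $\xi\uparrow1$. The integrand is dominated by
$C\prod_{i,j}d(x_i,y_j)^{-1/2}$, whose integral is $C\sum_m\lambda_m^4<\infty$.
For $0<s<1$, $\arg E(s)\to\frac\pi2(s-\frac12)$. The integrand therefore tends to
$\pm iW_0$ if the pairs $\{x_1,y_1\}$ and $\{x_2,y_2\}$ interlace, and to $W_0$
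otherwise.

Of the six cyclic orders, four have $x_1$ next to $x_2$. By symmetry, $W_0$ has
the same integral $\mathcal I$ over each of them. By Eq.~\eqref{ptolemy}, the
other two give $2\mathcal I$ each. The two interlacing orders are among the first
four, so taking real parts gives $\lambda_0^2=6\mathcal I$. Hence
$\kappa_{00}=8\mathcal I-\lambda_0^2=\lambda_0^2/3$, and the theorem is proved.

\section{Homogeneous case}\label{sec:hom}

For $V=0$, the amplitude in $G_\infty\sim\alpha^2r^{-1/2}$ is known
\cite{ovchinnikov,gangardt,ivanov}. In terms of the Barnes function $\mathsf G$,
it is $\alpha^2=[\mathsf G(\frac12)\mathsf G(\frac32)]^2\sqrt{\sin(\pi\rho)/2}$.
The theorem becomes
\begin{equation}
\Delta_{00}=\frac{\Gamma(\frac14)^2\,[\mathsf G(\frac12)\mathsf G(\frac32)]^4}
{6\,\Gamma(\frac34)^2}\,\sin(\pi\rho)\,L+b\sqrt L+O(1),\qquad
b=(1+2c)\lambda_0\alpha^2 ,
\end{equation}
where, with $\zeta_R$ the Riemann zeta function,
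\begin{equation}
c=\rho+2\alpha^2\zeta_R(\tfrac12)
+2\sum_{r\ge1}\left[G_\infty(0,r)-\frac{\alpha^2}{\sqrt r}\right].
\end{equation}
The leading coefficient is approximately $0.2525\sin(\pi\rho)$.
Table~\ref{tab} compares it with the published fits. The fitted subleading
exponents above $1/2$ cannot describe the asymptotic regime.

\begin{table}[h]
\caption{Exact leading coefficient and the fits reported in Ref.~\cite{he}.}
\label{tab}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}\hline
&$\rho=0.25$&$\rho=0.5$&$\rho=0.75$\\ \hline
$a^2/3$&$0.1786$&$0.2525$&$0.1786$\\
Fitted leading coefficient&$0.17779(2)$&$0.21(9)$&$0.16(1)$\\
Fitted subleading exponent&$-0.099(1)$&$0.8(1)$&$0.59(2)$\\ \hline
\end{tabular}
\end{table}

The particle-hole transformation leaves $G(x,y)$ unchanged for $x\ne y$ and sends
$G(x,x)$ to $1-G(x,x)$. Hence $a(\rho)=a(1-\rho)$ and
\begin{equation}\label{ph}
b(\rho)-b(1-\rho)=2(2\rho-1)\,a(\rho).
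\end{equation}
For $\rho\ne\frac12$, the $\sqrt L$ term is thus present for at least one of the
densities $\rho$ and $1-\rho$. It is absent only when $c=-\frac12$. A value of $c$
close to $-\frac12$ would account for the nearly vanishing exponent fitted at
$\rho=0.25$.

\section{Period-two superlattice}\label{sec:two}

For $V_z=V\cos(\pi z)$, the theorem covers the superfluid densities
$\rho\ne\frac12$. The central peak obeys Eq.~\eqref{main}. Equation~\eqref{ph}
also holds, because reversing the sign of $V$ is a translation. For the
sublattice peak,
\begin{equation}
\Delta_{\pi0}=\tfrac13(\lambda_0\tilde\alpha_0\tilde\alpha_\pi)^2L
+2\lambda_0\tilde\alpha_0\tilde\alpha_\pi\,c_{\pi0}\sqrt L+O(1),\qquad
\tilde\alpha_{0,\pi}=\tfrac12(\alpha_{\rm even}\pm\alpha_{\rm odd}).
\end{equation}
The subleading exponents $0.636(2)$ for $\Delta_{00}$ and $0.417(1)$ for
$\Delta_{\pi0}$ reported in Ref.~\cite{he} are therefore also effective,
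finite-size values.

Numerical studies found that $\Delta_{\pi0}$ can be negative above half-filling
\cite{rey}, with sign changes that depend on $L$ \cite{he}. At a fixed superfluid
density, our result leaves two possibilities. If the sublattice amplitudes
differ, every such dip turns into a linearly growing peak at large $L$. If they
coincide, $\Delta_{\pi0}$ stays bounded.

\section{Conclusions}\label{sec:concl}

We have obtained all terms of the noise correlation peaks that grow with system
size, for hard-core bosons in any periodic potential with a partially filled
band. The leading term of the central peak is one third of the squared
zero-momentum occupation. The next term is proportional to $\sqrt L$, and its
coefficient is fixed by one-particle correlations. The reason is
Eq.~\eqref{l1}: up to a bounded contribution to $\Delta_{kk'}$, the connected
two-particle density matrix depends on the lattice only through the amplitudes
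$\alpha_x$.

We have not evaluated the $O(1)$ term or located the densities at which
$c=-\frac12$. For nonzero potentials, the amplitudes are defined through
$G_\infty$ and are not given in closed form. The Mott and disordered phases lie
outside the present analysis.

\end{document}
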